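\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE INTERLACEMENT LIMIT\\ FOR RANDOM WALK ON DISCRETE CYLINDERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Sznitman on simple random walk on $(\IZ/N\IZ)^d\times\IZ$, $d\ge 2$, at times of order $N^{2d}$. The theorem states that the sites left unvisited near finitely many distant points converge in law to vacant sets of random interlacements, whose levels are Brownian local times and which are independent given these levels. We stop the walk at an independent geometric time. Its Green function is then uniformly close to the sum of the Green function of $\IZ^{d+1}$ and the resolvent density of one-dimensional Brownian motion, and the theorem reduces to a finite linear system. No excursion decomposition, coupling or invariance principle is needed.
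\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note is about the local picture that simple random walk leaves on a discrete cylinder with a large base. Sznitman showed in \cite{Szni09a} that this picture is described in the limit by the random interlacements of \cite{Szni10}, at a random level. Our purpose is to derive his theorem, in full, from one asymptotic formula for a Green function.

We begin with the setting. Let $d\ge 2$, $N\ge 1$, and
\begin{equation}\label{0.1}
E=\IT\times\IZ,\qquad \IT=(\IZ/N\IZ)^d .
\end{equation}
The $\IZ$-component of a point of $E$ is called its height, and $\pi_E:\IZ^{d+1}\to E$ is the canonical projection. Let $(X_n)_{n\ge0}$ be discrete-time simple random walk on $E$, and $Z_n$ the height of $X_n$. Its law is $P_x$ when it starts at $x$, and $P$ when its starting point is uniform on $\IT\times\{0\}$. The expectations are $\IE_x$ and $\IE$. For $x\in E$, $z\in\IZ$ and $n\ge0$, the vacant configuration around $x$ and the local time at height $z$ are
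\begin{equation}\label{0.2}
\begin{split}
\omega_{x,n}(p)&=1\big\{x+\pi_E(p)\notin\{X_0,\dots,X_n\}\big\},\quad p\in\IZ^{d+1},\\
L^z_n&=\#\{0\le m<n:\ Z_m=z\}.
\end{split}
\end{equation}
The vacant set of random interlacements at level $u\ge0$ has as its law the unique probability $\IQ_u$ on $\{0,1\}^{\IZ^{d+1}}$ such that
\begin{equation}\label{0.3}
\IQ_u[\omega=1\text{ on }K]=e^{-u\capa(K)}\quad\text{for all finite }K\subseteq\IZ^{d+1},
\end{equation}
see \cite{Szni10}. The capacity is recalled in Section 1. Finally, $L(v,t)$ is the jointly continuous local time (occupation density) of a standard Brownian motion started at $0$.

\begin{theorem}[Sznitman \cite{Szni09a}]\label{theo0.1}
Fix $M\ge1$. Let $x_1,\dots,x_M\in E$ be points depending on $N$, with heights $z_1,\dots,z_M$, and let $T_N$ be random variables with values in the non-negative integers. Assume that, as $N\to\infty$,
\begin{align}
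&|x_i-x_j|\to\infty\quad\text{for } i\ne j,\label{0.4}\\
&z_i/N^d\to v_i\in\IR\quad\text{for } 1\le i\le M,\label{0.5}\\
&T_N/N^{2d}\to\alpha\in[0,\infty)\quad\text{in $P$-probability}.\label{0.6}
\end{align}
Then, under $P$,
\begin{equation}\label{0.7}
\Big(\omega_{x_1,T_N},\dots,\omega_{x_M,T_N},\frac{L^{z_1}_{T_N}}{N^d},\dots,\frac{L^{z_M}_{T_N}}{N^d}\Big)\ \Longrightarrow\ (\omega_1,\dots,\omega_M,U_1,\dots,U_M)
\end{equation}
in distribution on $(\{0,1\}^{\IZ^{d+1}})^M\times\IR_+^M$. Here $U_i=(d+1)L(v_i,\frac{\alpha}{d+1})$ for $1\le i\le M$, and given $(U_1,\dots,U_M)$ the $\omega_i$ are independent with respective laws $\IQ_{U_i}$.
\end{theorem}

The proof in \cite{Szni09a} cuts the trajectory into excursions by means of a grid adapted to the heights $z_i$, and expresses time and local time through numbers of excursions. It then couples the excursions with conditionally independent ones, estimates capacities relative to slabs, and concludes with the strong invariance principle for local times of \cite{CsakReve83}. Windisch \cite{Wind10} extended this strategy to more general bases. Couplings of the walk on $E$ with random interlacements in mesoscopic boxes, also built from excursions, appear in \cite{Szni09b}, \cite{Szni09c}, \cite{Beli11}, \cite{LiLiuWang24}. For the walk on a torus there is a short argument \cite{Wind08}. It rests on the approximate exponentiality of entrance times, which fails on the cylinder.

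Let us outline the present proof. As in Section 4 of \cite{Szni09a}, it suffices to find the probability that the walk survives when it is killed on finite sets $x_i+K_i$, and at rate $\lambda_i/N^d$ at height $z_i$. We compute this probability at a geometric time with mean of order $N^{2d}$. The Markov property expresses its complement as the potential of a measure of bounded mass, which is a sum of $M$ pieces. The Green function splits as
\[
G(y,z)=g(y,z)+\gamma(z/N^d)+o(1)\qquad\text{uniformly for } |y|_\infty\le N/2,\ z\in\IZ,
\]
where $g$ is the Green function of $\IZ^{d+1}$ and $\gamma$ is a Brownian resolvent density. The term $g$ produces the capacities, and the term $\gamma$ produces the local times. Indeed the masses of the $M$ pieces solve, up to $o(1)$, the linear system that governs Brownian motion killed at rate $\capa(K_i)+\lambda_i$ per unit of local time at $v_i$. Monotonicity in time then allows us to invert the Laplace transform.

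The tools are classical. Generating functions and Fourier analysis were used to find the limit law of the hitting time of a point, by Flatto, Odlyzko and Wales \cite{FlatOdlyWale85} on finite groups and by Cox \cite{Cox89} on tori. The Brownian computation is an instance of Kac's method, for which we refer to \cite{FitzPitm99}. The contribution of this note is the observation that, combined as above, they yield all of Theorem \ref{theo0.1}.

Section 1 fixes notation and lists the textbook facts that we use. Section 2 treats the Green function and the Brownian linear system. The survival probability is computed in Section 3, and Theorem \ref{theo0.1} is deduced in Section 4.

The letter $c$ stands for positive constants, which may change from line to line. They may depend on $d$, $M$, and the parameters $s$, $K_i$, $\lambda_i$ introduced below, but not on $N$. The symbol $o(1)$ refers to $N\to\infty$.

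\section{Notation and classical facts}

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and supremum norms, and for the distances that they induce on $E$. For $x\in E$ and $p\in\IZ^{d+1}$ we shorten $x+\pi_E(p)$ to $x+p$. The transition operator of the walk on $E$ is $\cP$. The uniform probability on the level $\IT\times\{z\}$ is $\nu_z$. Measures on $E$ are identified with functions.

Let $Q=[-\pi,\pi]^{d+1}$ and $\varphi(\xi)=\frac1{d+1}\sum_{j=1}^{d+1}\cos\xi_j$. On $Q$ one has $1-\varphi(\xi)\ge c|\xi|^2$, so that $h=1/(1-\varphi)$ is integrable on $Q$, because $d+1\ge3$. The Green function of simple random walk on $\IZ^{d+1}$, that is, the expected number of visits to $p$ starting from $0$, equals
\begin{equation}\label{1.1}
g(p)=\int_Q e^{\ii\xi\cdot p}\,h(\xi)\,\frac{d\xi}{(2\pi)^{d+1}} .
\end{equation}
It is even, bounded, and tends to $0$ at infinity. For finite $K\subseteq\IZ^{d+1}$ and $p\in K$, let $e_K(p)$ be the probability that the walk on $\IZ^{d+1}$ started at $p$ never returns to $K$. By definition and by decomposition at the last visit to $K$, respectively,
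\begin{equation}\label{1.2}
\capa(K)=\sum_{p\in K}e_K(p),\qquad\quad \sum_{p\in K}e_K(p)\,g(p-p')=1\quad\text{for }p'\in K .
\end{equation}
See \cite{LawlLimi10}, Chapters 4 and 6, for these facts.

We transfer $g$ to the cylinder. For each $x\in E$ fix a representative $(y,z)\in\IZ^d\times\IZ$ with $|y|_\infty\le N/2$, and put $g_E(x)=g(y,z)$. For any $\ve>0$, the set $\{g_E>\ve\}$ lies in a ball around $0$ whose radius does not depend on $N$. Hence the averages of $g_E$ over levels are uniformly small:
\begin{equation}\label{1.3}
\lim_N\ \sup_{z\in\IZ}\ \sum_{x\in E}g_E(x)\,\nu_z(x)=0 .
\end{equation}

Next, let $\beta$ be a Brownian motion on $\IR$ with variance $t/(d+1)$ at time $t$. We write $\IE^W_v$ for the expectation when $\beta_0=v$, and $\ell(v,t)$ for the jointly continuous occupation density of $\beta$. When $\beta_0=0$ we can take $\ell(v,t)=(d+1)L(v,\frac t{d+1})$. The measure $\ell(v,dt)$ is carried by $\{t:\beta_t=v\}$. For $s>0$ the resolvent density of $\beta$ is the bounded, even, uniformly continuous function
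\begin{equation}\label{1.4}
\gamma(v)=\int_\IR\frac{e^{\ii\zeta v}}{s+\frac{\zeta^2}{2(d+1)}}\,\frac{d\zeta}{2\pi},
\qquad\text{and}\qquad
\IE^W_v\Big[\int_0^\infty e^{-st}\,\ell(v',dt)\Big]=\gamma(v-v') ,
\end{equation}
see \cite{RevuYor99}, Chapters VI and X.

Finally, we need the continuity theorem for Laplace transforms (\cite{Fell71}, Section XIII.1) in the following form. Let $a_N$ and $a$ be non-increasing functions from $[0,\infty)$ to $[0,1]$, with $a$ continuous. Then
\begin{equation}\label{1.5}
\begin{split}
&\text{if }\int_0^\infty se^{-st}a_N(t)\,dt\to\int_0^\infty se^{-st}a(t)\,dt\ \text{ for all }s>0,\\
&\text{then }a_N(t)\to a(t)\text{ for all }t>0 .
\end{split}
\end{equation}

\section{Two auxiliary results on Green functions and local time}

In this section and the next, $s>0$ is fixed, and we set
\begin{equation}\label{2.1}
q=e^{-s/N^{2d}},\qquad G(x)=\sum_{n\ge0}q^n\,P_0[X_n=x],\quad x\in E .
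\end{equation}
On bounded functions, the inverse of $I-q\cP$ is the convolution with $G$. The following lemma is the only estimate on the walk that the proof requires.

\begin{lemma}\label{lem2.1}
Uniformly in $x\in E$, with $z$ the height of $x$,
\begin{equation}\label{2.2}
G(x)=g_E(x)+\gamma(z/N^d)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We identify $x$ with its representative $(y,z)$, where $|y|_\infty\le N/2$. Fourier inversion on $E$ gives
\[
G(x)=\frac1{N^d}\sum_k\int_{-\pi}^{\pi}\frac{e^{\ii(k\cdot y+\theta z)}}{1-q\varphi(k,\theta)}\,\frac{d\theta}{2\pi},
\]
where $k$ runs over $\frac{2\pi}N\IZ^d$ modulo $2\pi\IZ^d$. Let $G^0(x)$ be the term $k=0$, and $G^\perp(x)$ the sum of the other terms.

The substitution $\theta=\zeta/N^d$ shows that
\[
G^0(x)=\int_{|\zeta|\le\pi N^d}\frac{e^{\ii\zeta z/N^d}}{N^{2d}(1-q)+\frac{q}{d+1}N^{2d}\big(1-\cos(\zeta/N^d)\big)}\,\frac{d\zeta}{2\pi}.
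\]
The denominator tends to $s+\frac{\zeta^2}{2(d+1)}$, and it is at least $c(1+\zeta^2)$ on the domain of integration. By dominated convergence its reciprocal, extended by $0$, converges in $L^1(\IR)$. In view of (\ref{1.4}), $G^0(x)=\gamma(z/N^d)+o(1)$ uniformly in $x$.

We now compare $G^\perp$ with $g$. For almost every $\xi=(\eta,\theta)\in Q$ there is a unique point $k(\eta)$ of $\frac{2\pi}N\IZ^d$ nearest to $\eta$, and it lies in $[-\pi,\pi]^d$. Define
\[
h_N(\xi)=\frac{1\{k(\eta)\ne0\}}{1-q\varphi(k(\eta),\theta)} .
\]
Then $h_N\to h$ almost everywhere. Moreover $1-q\varphi\ge q(1-\varphi)$, and $|\eta|_\infty\le2|k(\eta)|_\infty$ when $k(\eta)\neq0$, so that $0\le h_N(\xi)\le c|\xi|^{-2}$. Hence $h_N\to h$ in $L^1(Q)$.

The cubes of side $2\pi/N$ centered at the points $k$ tile $(\IR/2\pi\IZ)^d$, and $h_N(\cdot,\theta)$ is constant on each of them. Integrating $e^{\ii\eta\cdot y}$ over each cube, we obtain
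\[
\int_Qe^{\ii\xi\cdot x}\,h_N(\xi)\,\frac{d\xi}{(2\pi)^{d+1}}=S(y)\,G^\perp(x),
\qquad\text{where }\ S(y)=\prod_{j=1}^d\frac{\sin(\pi y_j/N)}{\pi y_j/N},
\]
a factor with $y_j=0$ being read as $1$. Since $|y|_\infty\le N/2$, we have $(2/\pi)^d\le S(y)\le1$. Comparison with (\ref{1.1}) therefore yields
\[
(2/\pi)^d\,|G^\perp(x)-g(x)|\le\|h_N-h\|_{L^1(Q)}+(1-S(y))\,g(x).
\]
The last term tends to $0$ uniformly in $x$, because $g$ vanishes at infinity and $S(y)\to1$ for each fixed $y$. This proves (\ref{2.2}).
\end{proof}

The second lemma identifies the limit. Given $\kappa_1,\dots,\kappa_M\ge0$ and $v_1,\dots,v_M\in\IR$, not necessarily distinct, put
\begin{equation}\label{2.3}
A_t=\sum_{i=1}^M\kappa_i\,\ell(v_i,t),\qquad f(v)=\int_0^\infty se^{-st}\,\IE^W_v[e^{-A_t}]\,dt .
\end{equation}

\begin{lemma}\label{lem2.2}
The linear system
\begin{equation}\label{2.4}
m_i+\kappa_i\sum_{j=1}^M\gamma(v_i-v_j)\,m_j=\kappa_i,\qquad 1\le i\le M,
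\end{equation}
has an invertible matrix, and its solution $m^*$ satisfies $1-f(0)=\sum_j\gamma(v_j)\,m_j^*$.
\end{lemma}

\begin{proof}
The matrix $\Gamma=(\gamma(v_i-v_j))_{i,j}$ is positive semi-definite, since $\gamma$ is the Fourier transform of a positive function. Suppose that $m_i+\kappa_i(\Gamma m)_i=0$ for all $i$. Multiplying by $(\Gamma m)_i$ and summing, we get $m\cdot\Gamma m+\sum_i\kappa_i(\Gamma m)_i^2=0$. Thus $\kappa_i(\Gamma m)_i=0$ for all $i$, and $m=0$. This proves invertibility.

As $A$ is continuous, $1-e^{-A_t}=\int_0^te^{-(A_t-A_r)}\,dA_r$. We integrate against $se^{-st}dt$ and take expectations:
\[
1-f(v)=\IE^W_v\Big[\int_0^\infty e^{-sr}\Big(\int_0^\infty se^{-st}\,e^{-(A_{r+t}-A_r)}\,dt\Big)\,dA_r\Big].
\]
The inner integral may be replaced by $f(\beta_r)$. To see this, change variables to $u=A_r$ and apply the strong Markov property at the times $\inf\{r:A_r>u\}$. Since $\beta_r=v_j$ for $\ell(v_j,dr)$-almost every $r$, it follows from (\ref{1.4}) that
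\[
1-f(v)=\sum_{j=1}^M\gamma(v-v_j)\,\kappa_jf(v_j),\qquad v\in\IR .
\]
The choices $v=v_i$ show that $m^*_j=\kappa_jf(v_j)$ solves (\ref{2.4}), and the choice $v=0$ gives the last assertion.
\end{proof}

\section{The survival probability}

From now on the points $x_i$ satisfy (\ref{0.4}) and (\ref{0.5}). We fix finite, possibly empty, sets $K_1,\dots,K_M\subseteq\IZ^{d+1}$ and numbers $\lambda_1,\dots,\lambda_M\ge0$. In (\ref{2.3}) we take
\begin{equation}\label{3.1}
\kappa_i=\capa(K_i)+\lambda_i .
\end{equation}
We introduce a hard obstacle $K$, a potential $V$, and the corresponding weight of the path up to time $n$:
\begin{equation}\label{3.2}
K=\bigcup_{i=1}^M(x_i+K_i),\qquad V=\sum_{i=1}^M\lambda_i\,\nu_{z_i},\qquad
\Pi_n=\prod_{m=0}^n1\{X_m\notin K\}\,e^{-V(X_m)} .
\end{equation}
The probability of surviving up to an independent geometric time, and its average over a level, are
\begin{equation}\label{3.3}
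F(x)=\sum_{n\ge0}(1-q)\,q^n\,\IE_x[\Pi_n]\in[0,1],\qquad \overline F(z)=\sum_{x\in E}F(x)\,\nu_z(x).
\end{equation}

\begin{proposition}\label{prop3.1}
One has $\lim_N\overline F(0)=f(0)$.
\end{proposition}

\begin{proof}
Let $w=1-q+q\cP F$, a function with values in $[0,1]$. The Markov property at time $1$ reads $F=1_{K^c}\,e^{-V}w$. Hence
\[
(I-q\cP)(1-F)=w-F=w1_K+(e^V-1)F,
\]
which gives the exact formula
\begin{equation}\label{3.4}
1-F=G*\big(w1_K+(e^V-1)F\big).
\end{equation}
The function $V$ is at most $cN^{-d}$ and is supported on at most $MN^d$ points, so $\sum_x(e^{V(x)}-1-V(x))\le cN^{-d}$. By Lemma \ref{lem2.1}, $G\le c$ for large $N$. We may thus replace $e^V-1$ by $V$ in (\ref{3.4}), with an error that is uniformly $o(1)$.

For large $N$ the points $x_j+p$, with $1\le j\le M$ and $p\in K_j$, are distinct by (\ref{0.4}). Then $w1_K+VF=\sum_j\mu_j$, where
\[
\mu_j=w1_{x_j+K_j}+\lambda_jF\,\nu_{z_j} .
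\]
The measure $\mu_j$ is carried by heights within distance $c$ of $z_j$, and its mass is
\begin{equation}\label{3.5}
m_j=\sum_{p\in K_j}w(x_j+p)+\lambda_j\overline F(z_j)\le|K_j|+\lambda_j .
\end{equation}
We now insert (\ref{2.2}) in $G*\mu_j$. By (\ref{0.5}) and the uniform continuity of $\gamma$, the term $\gamma$ contributes $\gamma(z/N^d-v_j)\,m_j+o(1)$ at a point of height $z$. By (\ref{1.3}), the convolution of $g_E$ with $\lambda_jF\nu_{z_j}$ is uniformly $o(1)$. So, uniformly in $x\in E$, with $z$ the height of $x$,
\begin{equation}\label{3.6}
\begin{split}
1-F(x)={}&\sum_{j=1}^M\gamma\Big(\frac z{N^d}-v_j\Big)\,m_j\\
&+\sum_{j=1}^M\sum_{p'\in K_j}g_E(x-x_j-p')\,w(x_j+p')+o(1).
\end{split}
\end{equation}
We use this formula in two ways. Write $b_i=1-\sum_j\gamma(v_i-v_j)\,m_j$.

First we average (\ref{3.6}) over a level. By (\ref{1.3}) the double sum contributes $o(1)$. The levels $z_i$ and $0$ give
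\begin{equation}\label{3.7}
\overline F(z_i)=b_i+o(1),\qquad 1-\overline F(0)=\sum_{j=1}^M\gamma(v_j)\,m_j+o(1).
\end{equation}

Second we evaluate (\ref{3.6}) at $x=x_i+p$ with $p\in K_i$, where $F$ vanishes. In the double sum, the terms $j\ne i$ are $o(1)$ by (\ref{0.4}). In the terms $j=i$, the factor $g_E$ equals $g(p-p')$ for large $N$. Therefore
\[
\sum_{p'\in K_i}g(p-p')\,w(x_i+p')=b_i+o(1),\qquad p\in K_i .
\]
We multiply by $e_{K_i}(p)$ and sum over $p\in K_i$. By (\ref{1.2}),
\begin{equation}\label{3.8}
\sum_{p'\in K_i}w(x_i+p')=\capa(K_i)\,b_i+o(1).
\end{equation}

Together, (\ref{3.5}), (\ref{3.7}) and (\ref{3.8}) show that $m_i=\kappa_ib_i+o(1)$ for every $i$. In other words, $(m_i)$ solves (\ref{2.4}) up to $o(1)$. The matrix of this system is invertible and does not depend on $N$, so $m_i\to m_i^*$. The second relation in (\ref{3.7}) and Lemma \ref{lem2.2} now give $\overline F(0)\to f(0)$.
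\end{proof}

\section{Denouement}

It remains to pass from geometric times to the times $T_N$.

\begin{proof}[Proof of Theorem \ref{theo0.1}]
We keep the notation (\ref{3.1}), (\ref{3.2}), and write $[\,\cdot\,]$ for the integer part. For $t\ge0$ let
\[
a_N(t)=\IE\big[\Pi_{[tN^{2d}]}\big],\qquad a(t)=\IE^W_0[e^{-A_t}] .
\]
These functions are non-increasing, take values in $[0,1]$, and do not depend on $s$. The function $a$ is continuous, with $a(0)=1$. The measure $se^{-st}dt$ gives mass $(1-q)q^n$ to the interval on which $[tN^{2d}]=n$. So, by Proposition \ref{prop3.1}, for every $s>0$,
\[
\int_0^\infty se^{-st}a_N(t)\,dt=\overline F(0)\ \longrightarrow\ f(0)=\int_0^\infty se^{-st}a(t)\,dt .
\]
By (\ref{1.5}), $a_N(t)\to a(t)$ for all $t>0$.

Set $a_N(t)=a(t)=1$ for $t<0$. Let $\ve>0$ with $\ve\ne\alpha$, and $\delta_N=P[\,|T_N/N^{2d}-\alpha|>\ve]$. Since $\Pi_n\in[0,1]$ is non-increasing in $n$ for each path,
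\[
a_N(\alpha+\ve)-\delta_N\le\IE[\Pi_{T_N}]\le a_N(\alpha-\ve)+\delta_N .
\]
We let $N\to\infty$, using (\ref{0.6}), and then $\ve\to0$. This gives
\begin{equation}\label{4.1}
\lim_N\IE[\Pi_{T_N}]=a(\alpha).
\end{equation}

Denote by $\Xi_N$ and $\Xi$ the random vectors on the left and on the right of (\ref{0.7}), and consider the function
\[
\Phi(\omega_1,\dots,\omega_M,u_1,\dots,u_M)=\prod_{i=1}^M\Big(e^{-\lambda_iu_i}\prod_{p\in K_i}\omega_i(p)\Big).
\]
By (\ref{0.2}) and (\ref{3.2}), $\Pi_{T_N}=\Phi(\Xi_N)\,e^{-V(X_{T_N})}$, and the last factor tends to $1$ uniformly. By (\ref{0.3}) and (\ref{3.1}), the expectation of $\Phi(\Xi)$ is that of $\exp\{-\sum_i\kappa_iU_i\}$, which is $a(\alpha)$. So (\ref{4.1}) says that the expectation of $\Phi(\Xi_N)$ converges to that of $\Phi(\Xi)$, for every choice of the $K_i$ and $\lambda_i$.

Now replace each coordinate $u_i$ by $e^{-u_i}$. The functions $\Phi$ with integer $\lambda_i$ become the monomials in the coordinates of the compact space $(\{0,1\}^{\IZ^{d+1}})^M\times[0,1]^M$. By the Stone--Weierstrass theorem they span a dense subspace of the continuous functions, so the transformed vectors converge in distribution. As $e^{-U_i}>0$ almost surely, the continuous mapping theorem yields (\ref{0.7}).
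\end{proof}

\begin{remark}\rm
The assumption $d\ge2$ enters only through the transience of $\IZ^{d+1}$, that is, the integrability of $|\xi|^{-2}$ on $Q$. Points $x_i$ with the same limiting height need no separate treatment, since Lemma \ref{lem2.1} is uniform and Lemma \ref{lem2.2} allows equal $v_i$. On the other hand, the inversion (\ref{1.5}) provides no rate of convergence, and the argument does not replace the couplings of \cite{Szni09b}, \cite{Szni09c}, \cite{Beli11}, \cite{LiLiuWang24} in boxes that grow with $N$. \hfill$\square$
\end{remark}

\end{document}
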